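\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bb}{\bar\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Circles through five or more lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_m(R)$ denote the number of sets of $m$ points of $\Z^2$, up to translation, that lie on a circle of radius at most $R$. We show that $P_m(R)=O(R^{2+\epsilon})$ for every $m\ge5$, where the exponent $2$ is best possible. For $m\ge9$ we show that $P_m(R)=R^2p_m(\log R)+O(R^{2-\delta})$, where $p_m$ is a polynomial of degree $2^{m-1}-1$ and $\delta=\delta(m)>0$. We also show that $O(R^{24/11+\epsilon})$ of the quadrilaterals counted by $P_4(R)$ are not isosceles trapezia, improving the exponent $76/29$ of Huxley and Konyagin. Both upper bounds remain true when the diameter of the set is bounded in place of the radius of the circle.
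\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge3$. A \emph{cyclic lattice $m$-gon} is a set of $m$ points of $\Z^2$ lying on a circle. Let $P_m(R)$ count the translation classes of these sets for which the circle has radius at most $R$. Let $P_m^*(R)$ count the classes for which the set has diameter at most $R$, so that $P_m(R)\le P_m^*(2R)$. We call a cyclic quadrilateral \emph{asymmetric} if it is not an isosceles trapezium, that is, if its vertices are not the ends of two parallel chords.

Huxley and Konyagin \cite{HK} asked how rare it is for a circle through three lattice points to pass through more. They found that almost all of the quadrilaterals counted by $P_4(R)$ are trapezia, the number of asymmetric ones being $O(R^{76/29+\epsilon})$. For five or more points, Plunkett-Levin \cite{PL} improved their lower bound to $R^2$ times a polynomial in $\log R$ of degree $2^{m-1}-1$, and conjectured that her lower bound for five points is an asymptotic formula. As far as we know, no upper bound with an exponent below $76/29=2.62\ldots$ has been proved for any $m$. The difficulty is that the centre of the circle is a rational point whose denominator may be as large as a power of $R$.

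In Section~\ref{sec:char} we attach to each polygon a tuple of Gaussian integers of equal norm, and a quantity, the depth, which controls the denominator of the centre.

In Section~\ref{sec:four} we count quadrilaterals in four ways. One count is efficient when the depth is small. Another, in which the denominator is the last thing to be determined, is efficient when the depth is large. Together the four counts give Theorem~\ref{thm:four}: there are $O(R^{24/11+\epsilon})$ classes of asymmetric cyclic lattice quadrilaterals of diameter at most $R$. Here $24/11=2.18\ldots\,$.

In Section~\ref{sec:five} we show that the loss in this estimate can always be recovered from a fifth vertex, provided that we choose correctly which vertex to regard as the fifth. This gives Theorem~\ref{thm:five}, namely
\[
P_m^*(R)=O(R^{2+\epsilon})\qquad(m\ge5).
\]
Thus $P_m(R)=R^{2+o(1)}$ for every $m\ge5$, which is the exponent predicted by the conjecture.

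In Section~\ref{sec:nine} we sum over the denominators and obtain Theorem~\ref{thm:nine}, namely
\[
P_m(R)=R^2p_m(\log R)+O(R^{2-\delta})\qquad(m\ge9),
\]
where $p_m$ has degree $2^{m-1}-1$ and $\delta>0$ depends on $m$. So for these $m$ the lower bound in \cite{PL} has the true order of magnitude. We obtain $p_m$ as a convergent sum of residues, and we have not compared its coefficients with those in \cite{PL}. For $5\le m\le8$ we determine only the exponent, and the asymptotic formula remains open.

The closest earlier work is \cite{HK}, which also rests on factorization in $\Z[i]$. Ghosal, Goenka and Keevash \cite{GGK} observed that the argument there applies with the diameter in place of the radius, and deduced that an $N\times N$ grid contains $O(N^{4+18/29+\epsilon})$ asymmetric cyclic quadrilaterals. The same exponent is used in \cite{GG}. We replace $18/29$ by $2/11$ in Corollary~\ref{cor:grid}. Sorting Gaussian primes by the way they separate the points of a circle is an idea familiar from Cilleruelo and C\'ordoba \cite{CC}. The identities \eqref{eq:I} and \eqref{eq:II} below have the same form as those in Heath-Brown's work on Cayley's cubic surface \cite{HB2}, and Lemma~\ref{lem:sep} is a variant of a lattice point estimate from \cite{HB1}. The treatment of a fixed denominator follows Wilson's method for power moments of divisor functions \cite{Wi}.

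\section{Notation}

We identify $\Z^2$ with $\Z[i]$. The \emph{content} of a nonzero Gaussian integer is the greatest common divisor of its real and imaginary parts. A Gaussian integer is \emph{primitive} if its content is $1$, and \emph{odd} if it is prime to $1+i$. For $x\neq0$ we put $[x]=x/\bar x$. The four units are $[\theta]$ for $\theta\in\{1,i,1+i,1-i\}$.

Let $q$ be a positive integer and $\eta>0$. A number $t\in\Q(i)$ with $|t|=1$ is \emph{$(q,\eta)$-close} if $|t-1|\le\eta$ and $t=1+qa/b$ with $a,b\in\Z[i]$ and $b$ prime to $q$. A product or quotient of two such numbers is $(q,2\eta)$-close. If $x\in\Z[i]$ and $[x]$ is $(q,\eta)$-close, then
\begin{equation}\label{eq:close}
q\mid 2\im x\quad\text{and}\quad |2\im x|\le\eta|x|.
\end{equation}

Implied constants may depend on $m$ and $\epsilon$. Throughout, $X\ge2$ is a parameter, and $U\lesssim V$ means that $U\ll X^\epsilon V$ for every $\epsilon>0$. A nonzero integer or Gaussian integer of size $X^{O(1)}$ has $\lesssim1$ divisors, and there are $\lesssim1$ Gaussian integers with a given norm of size $X^{O(1)}$. We refer to both facts as the divisor bound.

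\section{Characterizing cyclic lattice polygons}
\label{sec:char}

A \emph{shape} is a tuple $w=(w_1,\dots,w_m)$, with $m\ge3$, of distinct Gaussian integers having the same norm $n$ and greatest common divisor $1$. Let $\kappa$ be a greatest common divisor of the differences $w_j-w_k$, and let $q$ be the content of $\kappa$. Put
\[
\eta=\max_{j,k}\frac{|w_j-w_k|}{\sqrt n},\qquad
Q(w)=\frac q\eta,\qquad D(w)=\frac{\eta\sqrt n}{|\kappa|}.
\]
We call $Q(w)$ the \emph{depth} of $w$. Since $\eta\le2$, we have $Q(w)\ge q/2$. If we keep three or more of the $w_j$ and divide them by their greatest common divisor, we get a \emph{subshape} of $w$.

\begin{lemma}\label{lem:shape}
The number $\kappa$ is prime to $n$ and is an associate of $q$ or of $(1+i)q$. Each ratio $w_j/w_k$ is $(q,\eta)$-close. If $w'$ is a subshape of $w$, with corresponding integer $q'$, then $q\mid q'$ and $Q(w')\ge Q(w)$.
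\end{lemma}

\begin{proof}
Suppose a Gaussian prime $\pi$ divides $\kappa$ and $n$. It divides none of the $w_j$, since otherwise it would divide them all. So it divides every $\bar w_j=n/w_j$, which is also impossible. Now the identity $w_jw_k(\bar w_k-\bar w_j)=n(w_j-w_k)$ gives $\kappa\mid\bar\kappa$, and the first two assertions follow. Let $h$ be the common divisor removed in forming $w'$. Then $\kappa\mid h\kappa'$ and $h\mid n$, so $\kappa\mid\kappa'$. Clearly $\eta'\le\eta$.
\end{proof}

\begin{prop}\label{prop:shape}
Every ordered cyclic lattice $m$-gon has the form
\[
z_j=z_1+g\,(w_j-w_1)/\kappa\qquad(1\le j\le m)
\]
for a shape $w$ and a nonzero $g\in\Z[i]$. Its diameter is $|g|D(w)$, and $\kappa$ times its centre lies in $\Z[i]$. For every shape we have
\[
1\le D(w)\asymp\sqrt n/Q(w),\qquad Q(w)^2\le n\le D(w)^{10}.
\]
\end{prop}

\begin{proof}
The centre $z_0$ lies in $\Q(i)$, so $z_j-z_0=\mu w_j$ for a shape $w$ and some $\mu\in\Q(i)$. As $\mu(w_j-w_1)\in\Z[i]$ for all $j$, we have $g:=\mu\kappa\in\Z[i]$. The centre is $z_1-gw_1/\kappa$.

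Now take $z_1=0$ and $g=1$. This gives a lattice polygon of diameter $D=D(w)$, so $D\ge1$, and hence $\sqrt n\ge Q(w)$. Put $\Delta=\im(\bar z_2z_3)$, so that $1\le|\Delta|\le D^2$. The centre $-w_1/\kappa$ is in lowest terms and lies in $(2\Delta)^{-1}\Z[i]$, so $|\kappa|\le2D^2$. The radius is $\sqrt n/|\kappa|=|z_2z_3(z_2-z_3)|/|2\Delta|\le D^3/2$. Thus $\sqrt n\le D^5$.
\end{proof}

In particular, a shape $w$ accounts for $O(R^2/D(w)^2)$ classes of polygons of diameter at most $R$, and for none unless $D(w)\le R$.

Every prime $p$ dividing $n$ splits, since an inert or ramified prime would divide all the $w_j$. Write $p=\pi\bar\pi$ and let $p^\nu\,\|\,n$. For $1\le l\le\nu$ put $S_{p,l}=\{j:\pi^l\mid w_j\}$. This set is neither empty nor everything, since neither $\bar\pi$ nor $\pi$ divides all the $w_j$. We call the partition of $\{1,\dots,m\}$ into $S_{p,l}$ and its complement a \emph{cut} of \emph{weight} $p$. Cuts are counted with multiplicity, one for each pair $(p,l)$.

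\begin{lemma}\label{lem:cuts}
The product of the weights of all the cuts is $n$. There are units $u_j$ such that
\begin{equation}\label{eq:cuts}
w_j=u_j\prod_{j\in S_{p,l}}\pi\prod_{j\notin S_{p,l}}\bar\pi,
\end{equation}
the products being over $(p,l)$. For a set $J$ of indices, the norm of $\gcd(w_j:j\in J)$ is the product of the weights of the cuts having all of $J$ on one side. The other cuts restrict to the cuts of the subshape on $J$.
\end{lemma}

\begin{proof}
If $\pi^{k}\,\|\,w_j$, then $\bar\pi^{\nu-k}\,\|\,w_j$, and $j\in S_{p,l}$ exactly when $l\le k$. All the assertions follow by comparing exponents.
\end{proof}

\section{Counting cyclic quadrilaterals}
\label{sec:four}

\subsection{Facts from the geometry of numbers}

\begin{lemma}\label{lem:sep}
Let $\mathcal V$ be a set of nonzero vectors in $\R^2$ or in $\C^2$. Suppose each (real or complex) line through the origin contains $O(1)$ of them, and any two non-parallel ones have determinant at least $\Delta>0$ in absolute value.
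\begin{itemize}
\item[(i)] If $\mathcal V\subset\R^2$ lies in a rectangle of area $S$ centred at the origin, then $\#\mathcal V\ll1+S/\Delta$.
\item[(ii)] If $\mathcal V\subset\{(x,y)\in\C^2:|x|^2\le U,\ |y|^2\le V\}$, then $\#\mathcal V\ll1+UV/\Delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale the two coordinates so that the vectors have length $O(1)$. In (i), the lines that they span are then separated by angles $\gg\Delta/S$. In (ii), these lines are points of the Riemann sphere separated by chordal distances $\gg\Delta/\sqrt{UV}$.
\end{proof}

\begin{lemma}\label{lem:sector}
Fix $q$, $\eta$, and $\rho\in\Q(i)$ with $|\rho|=1$. There are $O(1+Y\eta/q)$ Gaussian integers $x$ of content at most $2$ such that $|x|^2\le Y$ and $\rho[x]$ is $(q,\eta)$-close.
\end{lemma}

\begin{proof}
We have $2|\im(\rho^{1/2}x)|\le\eta|x|$, so these $x$ lie in a rectangle of area $O(Y\eta)$ centred at the origin. If $x$ and $x'$ are two of them, then $[x\bar x']$ is $(q,2\eta)$-close, so $q\mid2\im(x\bar x')$. Now apply Lemma~\ref{lem:sep}(i).
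\end{proof}

\subsection{The parametrization}

Let $w$ be a shape with $m=4$. Write $a(w)$ for the product of the weights of the cuts with parts of sizes $1$ and $3$, and $c(w)$ for the product over the cuts with parts of sizes $2$ and $2$. Thus $n=a(w)c(w)$.

Group the factors in \eqref{eq:cuts} according to their cuts. The cuts isolating $j$ give a factor $\gamma_j$, and those pairing $1$ with $k+1$ give a factor $\beta_k$. To absorb the unit $u_j$, we also multiply $\gamma_j$ by the $\theta_j\in\{1,i,1+i,1-i\}$ with $[\theta_j]=u_j$. With $\lambda=\bar\theta_1\bar\theta_2\bar\theta_3\bar\theta_4$ we get
\begin{equation}\label{eq:param}
\begin{aligned}
\lambda w_1&=\gamma_1\bg_2\bg_3\bg_4\,\beta_1\beta_2\beta_3,&
\lambda w_2&=\bg_1\gamma_2\bg_3\bg_4\,\beta_1\bb_2\bb_3,\\
\lambda w_3&=\bg_1\bg_2\gamma_3\bg_4\,\bb_1\beta_2\bb_3,&
\lambda w_4&=\bg_1\bg_2\bg_3\gamma_4\,\bb_1\bb_2\beta_3.
\end{aligned}
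\end{equation}
The $\beta_k$ are odd, and $4\nmid|\gamma_j|^2$. Permuting the vertices permutes the $\gamma_j$, and permutes the $\beta_k$ up to conjugation. We have $w_j/w_k=[\delta_{jk}]$, where
\begin{align*}
\delta_{12}&=\gamma_1\bg_2\beta_2\beta_3,&
\delta_{13}&=\gamma_1\bg_3\beta_1\beta_3,&
\delta_{14}&=\gamma_1\bg_4\beta_1\beta_2,\\
\delta_{34}&=\gamma_3\bg_4\beta_2\bb_3,&
\delta_{24}&=\gamma_2\bg_4\beta_1\bb_3,&
\delta_{23}&=\gamma_2\bg_3\beta_1\bb_2.
\end{align*}
Each $\delta_{jk}$ is an associate of $\theta_j\bar\theta_k\,w_j/\gcd(w_j,w_k)$, and the last factor is odd and primitive. Hence \emph{every divisor of $\delta_{jk}$ has content at most $2$}.

Put $\Gamma=\gamma_1\gamma_2\bg_3\bg_4$, so that $w_1w_2/(w_3w_4)=[\Gamma\beta_1^2]$. By \eqref{eq:close}, the numbers
\[
e_{jk}=\frac{2\im\delta_{jk}}q,\qquad v=\frac{2\im(\Gamma\beta_1^2)}q
\]
are integers. We have $0<|e_{jk}|\le|\delta_{jk}|/Q(w)$, with equality on the right for a longest chord. Also $v=0$ if and only if the chords $w_1w_2$ and $w_3w_4$ are parallel. So $v\ne0$ when $w$ is asymmetric, however the vertices are labelled.

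\begin{lemma}\label{lem:ident}
The integer $\gcd(e_{13},e_{14},e_{23},e_{24})$ divides $4$. An odd prime dividing $|\delta_{jk}|^2$ does not divide $e_{jk}$. Further,
\begin{gather}
e_{12}\bg_3\beta_1=e_{13}\bg_2\beta_2-e_{23}\bg_1\bb_3,\qquad
e_{12}\bg_4\beta_1=e_{14}\bg_2\beta_3-e_{24}\bg_1\bb_2,\label{eq:tri}\\
e_{12}e_{34}|\beta_1|^2-e_{13}e_{24}|\beta_2|^2+e_{14}e_{23}|\beta_3|^2=0,\label{eq:ptolemy}\\
|\gamma_2|^2e_{13}e_{14}-|\gamma_1|^2e_{23}e_{24}=e_{12}v,\label{eq:I}\\
|\gamma_3|^2e_{14}e_{24}-|\gamma_4|^2e_{13}e_{23}=e_{34}v,\label{eq:II}\\
v\bb_2=e_{14}\bg_2\gamma_3\bb_1+e_{23}\gamma_1\bg_4\beta_1,\qquad
v\bb_3=e_{13}\bg_2\gamma_4\bb_1+e_{24}\gamma_1\bg_3\beta_1.\label{eq:beta}
\end{gather}
\end{lemma}

\begin{proof}
Write $w_{jk}=w_j-w_k$. From \eqref{eq:param},
\begin{align*}
\lambda w_{12}&=iqe_{12}\bg_3\bg_4\beta_1,&
\lambda w_{13}&=iqe_{13}\bg_2\bg_4\beta_2,&
\lambda w_{14}&=iqe_{14}\bg_2\bg_3\beta_3,\\
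\lambda w_{34}&=iqe_{34}\bg_1\bg_2\bb_1,&
\lambda w_{24}&=iqe_{24}\bg_1\bg_3\bb_2,&
\lambda w_{23}&=iqe_{23}\bg_1\bg_4\bb_3,
\end{align*}
and $\lambda^2(w_1w_2-w_3w_4)=iqv\,\bg_1\bg_2\bg_3\bg_4|\beta_2\beta_3|^2$.

The differences $w_{13},w_{14},w_{23},w_{24}$ generate the ideal $(\kappa)$. So the greatest common divisor in the statement divides $\lambda\kappa/q$, which divides $(1+i)^5$. An odd prime dividing both $|\delta_{jk}|^2$ and $e_{jk}$ would divide $\delta_{jk}$, which is impossible.

Equations \eqref{eq:tri} and \eqref{eq:ptolemy} come from $w_{12}=w_{13}-w_{23}=w_{14}-w_{24}$ and $w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}=0$. Equations \eqref{eq:I} and \eqref{eq:II} come from
\begin{align*}
w_{13}w_{14}w_2-w_{23}w_{24}w_1&=w_{12}(w_1w_2-w_3w_4),\\
w_{14}w_{24}w_3-w_{13}w_{23}w_4&=w_{34}(w_1w_2-w_3w_4).
\end{align*}
Finally, conjugate the first equation in \eqref{eq:tri}, multiply by $e_{14}\bg_2$, and eliminate $\beta_3$ using the second. By \eqref{eq:I}, the result is $e_{12}$ times the first equation in \eqref{eq:beta}. The other follows on exchanging the vertices $3$ and $4$.
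\end{proof}

\subsection{Four ways of counting}

A \emph{box} is the set of asymmetric shapes with $m=4$ and $n\le X$ that satisfy
\[
A_j\le|\gamma_j|^2<2A_j,\quad C_k\le|\beta_k|^2<2C_k,\quad
q_0\le q<2q_0,\quad \eta_0/2<\eta\le\eta_0,
\]
for given $A_j,C_k,q_0\ge1$ and $\eta_0>0$. Since $q\le2\sqrt X$ and $X^{-1/2}\le\eta\le2$, all such shapes are covered by $\lesssim1$ boxes. Put
\[
A=A_1A_2A_3A_4,\qquad C=C_1C_2C_3,\qquad Q=q_0/\eta_0 .
\]
For a shape in the box we have $a(w)\asymp A$, $c(w)\asymp C$, $Q(w)\asymp Q$ and $D(w)^2\asymp AC/Q^2$. Let $E_{jk}\gg1$ denote the size of $|\delta_{jk}|/Q$; for example, $E_{12}=(A_1A_2C_2C_3)^{1/2}/Q$. Then $e_{jk}\ll E_{jk}$. The $\gamma_j$ and $\beta_k$ determine $w$ up to a unit.

\begin{prop}\label{prop:ways}
A nonempty box contains $\lesssim(AC/Q^2)F$ shapes, where $F$ is any one of
\begin{align*}
F_1&=\Big(1+\frac Q{A_3A_4}\Big)\Big(1+\frac Q{C_1}\Big),&
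F_2&=\Big(1+\frac Q{C_2}\Big)\Big(1+\frac Q{C_3}\Big),\\
F_3&=\Big(1+\frac{C_1}Q\sqrt{\frac{A_1A_2}{A_3A_4}}\Big)\Big(1+\frac{\sqrt A}Q\Big),&
F_4&=1+\frac C{Q^2}.
\end{align*}
\end{prop}

\begin{proof}
\emph{The first count.} Choose $\gamma_1,\gamma_2,\beta_2,\beta_3$ in $O(A_1A_2C_2C_3)$ ways. As $q$ divides $2\im\delta_{12}\ne0$, there are $\lesssim1$ choices for $q$. Since $[\delta_{34}]$ is $(q,\eta_0)$-close, Lemma~\ref{lem:sector} leaves $O(1+A_3A_4/Q)$ choices for $\gamma_3\bg_4$, and each has $\lesssim1$ factorizations. The same lemma, applied to $[\delta_{13}]$, leaves $O(1+C_1/Q)$ choices for $\beta_1$. The product of these bounds is $(AC/Q^2)F_1$.

\emph{The second count.} Choose all the $\gamma_j$ and $\beta_1$ in $O(AC_1)$ ways. As $q$ divides $2\im(\Gamma\beta_1^2)\ne0$, there are $\lesssim1$ choices for $q$. Lemma~\ref{lem:sector}, applied to $[\delta_{14}]$ and $[\delta_{13}]$, leaves $O((1+C_2/Q)(1+C_3/Q))$ choices for $\beta_2$ and $\beta_3$. This gives $F_2$.

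\emph{The third count.} Choose $\gamma_1,\gamma_2,e_{13},e_{14},e_{23},e_{24}$. Since $e_{12}v\neq0$, equation \eqref{eq:I} leaves $\lesssim1$ choices for $e_{12}$ and $v$. Then \eqref{eq:II} is a linear equation in $(|\gamma_3|^2,|\gamma_4|^2,e_{34})$. The cross product of two solutions is an integer vector parallel to the coefficient vector $(e_{14}e_{24},-e_{13}e_{23},-v)$. So the determinant of the two corresponding pairs $(|\gamma_3|^2,e_{34})$ is a multiple of $e_{13}e_{23}/d$, where $d=\gcd(e_{13}e_{23},e_{14}e_{24})$. By Lemma~\ref{lem:ident}, $\gcd(|\gamma_3|^2,e_{34})\le2$. Hence Lemma~\ref{lem:sep}(i) gives
\[
O\Big(1+\frac{A_3E_{34}\,d}{|e_{13}e_{23}|}\Big)
\]
pairs, and each pair leaves $\lesssim1$ choices for $\gamma_3,\gamma_4$. For fixed $e_{13}$ and $e_{23}$, the divisor bound shows that the sum of $d$ over $e_{14}$ and $e_{24}$ is $\lesssim E_{14}E_{24}$. The number of choices for all the $\gamma_j$, all the $e_{jk}$ and $v$ is therefore
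\begin{equation}\label{eq:base}
\lesssim A_1A_2\big(E_{13}E_{14}E_{23}E_{24}+A_3E_{14}E_{24}E_{34}\big)
=\frac{A^{3/2}C}{Q^3}\Big(\frac{C_1}Q\sqrt{\frac{A_1A_2}{A_3A_4}}+1\Big).
\end{equation}

Fix such a choice. By \eqref{eq:beta}, $\beta_1$ determines $\beta_2$ and $\beta_3$. Let $\beta_1$ and $\beta_1'$ be two possible values, and put $\Delta=\im(\beta_1\bb_1')$. Taking linear combinations of the first equation in \eqref{eq:beta} for $\beta_1$ and for $\beta_1'$, we see that $v$ divides $2\Delta e_{23}\gamma_1\bg_4$ and $2\Delta e_{14}\bg_2\gamma_3$. The numbers $\gamma_1\bg_4$ and $\bg_2\gamma_3$ have content at most $2$, so $v$ divides $4\Delta e_{23}$ and $4\Delta e_{14}$. In the same way it divides $4\Delta e_{13}$ and $4\Delta e_{24}$. Thus $v\mid16\Delta$.

Write $(\Gamma/|\Gamma|)^{1/2}\beta_1=x+iy$, which is a rotation of coordinates. Then $4|\Gamma|xy=qv$, and $q\ll Q$. So
\[
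|xy|\ll Q|v|/\sqrt A,\qquad |x|,|y|\ll\sqrt X.
\]
This region is covered by $O(\log X)$ rectangles centred at the origin, each of area $O(Q|v|/\sqrt A)$. By Lemma~\ref{lem:sep}(i) there are $\lesssim1+Q/\sqrt A$ values of $\beta_1$. Multiplying by \eqref{eq:base} gives $F_3$.

\emph{The fourth count.} Since $F_4$ does not depend on the labelling, we may suppose that $w_1w_2$ is a longest chord, so that $|e_{12}|\asymp E_{12}$. The three terms in \eqref{eq:ptolemy} are nonzero and $O(\sqrt A\,C/Q^2)$. Choosing two of them and using the divisor bound, we find $\lesssim AC^2/Q^4$ choices for all the $e_{jk}$ and $\beta_k$.

Fix such a choice. By \eqref{eq:tri}, the pair $(\gamma_1,\gamma_2)$ determines $\gamma_3$ and $\gamma_4$. Also, for two possible pairs, $e_{12}\beta_1$ divides the product of $\bg_1\bg_2'-\bg_2\bg_1'$ with each of
\begin{equation}\label{eq:gcd}
e_{13}\beta_2,\quad e_{23}\bb_3,\quad e_{14}\beta_3,\quad e_{24}\bb_2 .
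\end{equation}
We claim that the greatest common divisor of these four numbers divides $4$. At the primes not dividing $|\beta_2\beta_3|^2$, including $1+i$, this follows from Lemma~\ref{lem:ident}. Suppose a rational prime $p$ divides $|\beta_2|^2$. Then $p\nmid|\beta_3|^2$, since otherwise $p$ would divide $\delta_{12}$ or $\delta_{34}$, and $p\nmid e_{14}$ by Lemma~\ref{lem:ident}. So $p$ is prime to $e_{14}\beta_3$. Similarly a prime dividing $|\beta_3|^2$ is prime to $e_{13}\beta_2$. This proves the claim about \eqref{eq:gcd}.

Thus two non-parallel pairs $(\gamma_1,\gamma_2)$ have determinant $\gg E_{12}\sqrt{C_1}$ in absolute value. Moreover $|\gcd(\gamma_1,\gamma_2)|^2\le2$, as this integer divides $\gamma_1\bg_2$. Lemma~\ref{lem:sep}(ii) gives $O(1+A_1A_2/(E_{12}^2C_1))=O(1+Q^2/C)$ pairs, and we obtain $F_4$.
\end{proof}

\begin{cor}\label{cor:box}
A box contains
\[
\lesssim\frac{AC}{Q^2}\Big(1+\min\Big\{\frac{\sqrt A}Q,\ \frac Q{C^{1/3}},\ \frac C{Q^2}\Big\}\Big)
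\]
shapes.
\end{cor}

\begin{proof}
We are free to relabel the vertices. If two of the $C_k$ are at least $Q$, we can arrange that $F_2\ll1$. If not, we can arrange that $C_1<Q$ and $A_1A_2\le A_3A_4$, and then $F_3\ll1+\sqrt A/Q$. This gives the first bound, which implies the second when $\sqrt A\le Q$. When $\sqrt A>Q$, arrange that $C_1\ge C^{1/3}$ and $A_3A_4\ge\sqrt A$. Then $F_1\ll1+Q/C^{1/3}$. The third bound is $F_4$.
\end{proof}

\subsection{The main theorem for four points}

\begin{theorem}\label{thm:four}
The number of translation classes of asymmetric cyclic lattice quadrilaterals of diameter at most $R$ is $O(R^{24/11+\epsilon})$.
\end{theorem}

\begin{proof}
We may suppose $R\ge2$. By Proposition~\ref{prop:shape} we may take $X=R^{10}$. The minimum in Corollary~\ref{cor:box} is at most
\[
\Big(\frac{\sqrt A}Q\Big)^{2/11}\Big(\frac Q{C^{1/3}}\Big)^{6/11}\Big(\frac C{Q^2}\Big)^{3/11}
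=\Big(\frac{AC}{Q^2}\Big)^{1/11}.
\]
So a box on which $D(w)\asymp D\ll R$ contains $\lesssim D^{2+2/11}$ shapes, each accounting for $O(R^2/D^2)$ classes. Now sum over the boxes.
\end{proof}

\section{Counting cyclic polygons with at least five vertices}
\label{sec:five}

For $Q\ge1/2$, let $S_m(X,Q)$ denote the number of shapes of length $m$ with $n\le X$ and depth at least $Q$.

\subsection{Adding a vertex}

\begin{lemma}\label{lem:add}
Let $w'$ be a shape of length $k$ and norm $n'$, and let $H\ge1$. There are $\lesssim1+H/Q$ shapes $w$ of length $k+1$, norm at most $X$ and depth at least $Q$ such that $(w_1,\dots,w_k)=hw'$ with $h\in\Z[i]$ and $|h|^2\le H$. For each of them, $h$ is primitive and $w_{k+1}=\bar hu$ with $u\in\Z[i]$ and $|u|^2=n'$.
\end{lemma}

\begin{proof}
The number $h$ is prime to $w_{k+1}$ and divides $w_{k+1}\bar w_{k+1}$. So $\bar h\mid w_{k+1}$, and $h$ is prime to $\bar h$. This gives the last assertion. There are $\lesssim1$ choices for $u$, and $\lesssim1$ choices for $q$, since $q\mid q'$ by Lemma~\ref{lem:shape}. The ratio $w_1/w_{k+1}=(w_1'/u)[h]$ is $(q,q/Q)$-close, so Lemma~\ref{lem:sector} leaves $O(1+H/Q)$ choices for $h$.
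\end{proof}

\subsection{Breaking the pentagons into two cases}

\begin{prop}\label{prop:five}
We have $S_5(X,Q)\lesssim X/Q^2$.
\end{prop}

\begin{proof}
\emph{Case 1: every four of the vertices form an asymmetric quadrilateral.}
For $1\le k\le5$, let $w^{(k)}$ be the subshape obtained by omitting $w_k$, and let $G_k$ be the norm of $\gcd(w_j:j\ne k)$. We apply Lemma~\ref{lem:cuts}. A cut of $w$ with parts of sizes $1$ and $4$ contributes its weight to one of the $G_k$ and to four of the $a(w^{(k)})$. A cut with parts of sizes $2$ and $3$ contributes its weight to two of the $a(w^{(k)})$ and to three of the $c(w^{(k)})$. Therefore
\[
\prod_{k=1}^5a(w^{(k)})^{1/4}c(w^{(k)})^{-1/6}=\prod_{k=1}^5G_k .
\]
After relabelling, we may thus suppose that $w'=w^{(5)}$ satisfies
\[
a(w')^{1/4}c(w')^{-1/6}\le G_5 .
\]

Restrict $G_5$ to a range $[G,2G)$. Then $w'$ has norm at most $X/G$ and lies in a box with depth $Q'\gg Q$. The minimum in Corollary~\ref{cor:box} is at most the geometric mean of its first two entries, which is $A^{1/4}C^{-1/6}\ll G$. It is also at most $Q'$. So the number of choices for $w'$ in the box is
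\[
\lesssim\frac X{GQ'^2}\min\{G,Q'\}\ll\frac X{GQ^2}\min\{G,Q\}.
\]
By Lemma~\ref{lem:add}, each $w'$ extends in $\lesssim1+G/Q$ ways. Since $\min\{G,Q\}(1+G/Q)\le2G$, summing over the boxes and the ranges for $G_5$ gives $\lesssim X/Q^2$ shapes.

\emph{Case 2: some four vertices form a trapezium.}
We may suppose that $w_1w_2=w_3w_4$. Let $\delta=w_1/\gcd(w_1,w_3)$ and $\delta'=w_1/\gcd(w_1,w_4)$. These are odd and primitive, and $w_1/w_3$ and $w_1/w_4$ are unit multiples of $[\delta]$ and $[\delta']$. The numbers $\delta\delta'$, $\bar\delta\bar\delta'$, $\bar\delta\delta'$, $\delta\bar\delta'$ have no common prime factor. So, up to a unit in each coordinate,
\[
w=(h\delta\delta',\ h\bar\delta\bar\delta',\ h\bar\delta\delta',\ h\delta\bar\delta',\ \bar hu),\qquad|u|=|\delta\delta'|,
\]
by Lemma~\ref{lem:add}. Arguing one prime at a time, we can write $\delta=xy$ and $\delta'=x'y'$ so that $u$ is an associate of $x\bar yx'\bar y'$. Replacing $\delta$ by $\bar\delta$, and $(x,y)$ by $(\bar y,\bar x)$, only permutes the first four vertices. The same is true of $\delta'$. So we may suppose that $|x|\ge|y|$ and $|x'|\ge|y'|$.

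We have $w_1/w_3=[\theta\delta]\ne1$ with $|\theta|\le\sqrt2$. Hence \eqref{eq:close} gives $q\le\eta|\theta\delta|$, and so $|x|^2\ge|\delta|\gg Q$. Likewise $|x'|^2\gg Q$.

Fix the units, and restrict the norms of $h,y,y',x,x'$ to dyadic ranges of sizes $H,Y,Y',Z,Z'$. Then $HYY'ZZ'\le X$ and $Z,Z'\gg Q$. Choose $h,y,y'$ in $O(HYY')$ ways. The ratio $w_1/w_5$ is a unit times $[hyy']$, so it is now known, and it is not $1$. By \eqref{eq:close} there are $\lesssim1$ choices for $q$. Lemma~\ref{lem:sector}, applied to $w_1/w_3$ and $w_1/w_4$, leaves $O(Z/Q)$ choices for $x$ and $O(Z'/Q)$ choices for $x'$. The total is again $\lesssim X/Q^2$.
\end{proof}

\subsection{The main theorem for five or more points}

Put $\sigma_m=0$ for $5\le m\le8$, and $\sigma_m=1/63$ for $m\ge9$.

\begin{prop}\label{prop:all}
For $m\ge5$ we have $S_m(X,Q)\lesssim XQ^{-2-\sigma_m}$. The polygons of diameter at most $R$ whose shape has depth at least $Q$ fall into $O(R^{2+\epsilon}Q^{-\sigma_m})$ translation classes.
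\end{prop}

\begin{proof}
Suppose first that $m\ge9$. Every cut has at least five of the indices $1,\dots,9$ on one side. There are $126$ five-element sets $J$ of these indices. By Lemma~\ref{lem:cuts}, for one of them the norm of $\gcd(w_j:j\in J)$ is at least $n^{1/126}\ge Q^{1/63}$. So for every $m\ge5$ we may suppose, after relabelling, that $\gcd(w_1,\dots,w_5)$ has norm $G\gg Q^{\sigma_m}$.

For $5\le k<m$, restrict the norm of $\gcd(w_1,\dots,w_k)/\gcd(w_1,\dots,w_{k+1})$ to a dyadic range of size $H_k\ge1$. Then $\prod_kH_k\asymp G$. We choose the subshape on the first five indices using Proposition~\ref{prop:five}, and add the other vertices one at a time using Lemma~\ref{lem:add}. The number of shapes is
\[
\lesssim\frac X{GQ^2}\prod_k\Big(1+\frac{H_k}Q\Big)
\ll\frac X{Q^2}\prod_k\frac1{\min\{H_k,Q\}}
\ll\frac X{Q^2\min\{G,Q\}} .
\]
This proves the first assertion.

For the second, consider the shapes with $D(w)\asymp D\ll R$ and $Q(w)\asymp Q'\gg Q$. They have $n\asymp D^2Q'^2$ and $n\le R^{10}$. So there are $O(R^\epsilon D^2Q'^{-\sigma_m})$ of them, and each accounts for $O(R^2/D^2)$ classes. We sum over the $O(\log^22R)$ dyadic values of $D$ and $Q'$.
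\end{proof}

\begin{theorem}\label{thm:five}
For every $m\ge5$ we have $P_m^*(R)=O(R^{2+\epsilon})$ and $P_m(R)=O(R^{2+\epsilon})$.
\end{theorem}

\begin{proof}
Take $Q=1/2$ in Proposition~\ref{prop:all}.
\end{proof}

The exponent $2$ cannot be lowered, as we see by multiplying one fixed polygon by all Gaussian integers of modulus $O(R)$.

\begin{cor}\label{cor:grid}
The grid $\{1,\dots,N\}^2$ contains $O(N^{4+2/11+\epsilon})$ asymmetric cyclic quadrilaterals, and $O(N^{4+\epsilon})$ circles pass through five or more of its points.
\end{cor}

\begin{proof}
A translation class has at most $N^2$ members in the grid. Now use Theorems~\ref{thm:four} and \ref{thm:five}.
\end{proof}

\section{Summing over the denominator of the centre}
\label{sec:nine}

\subsection{A fixed denominator}

Let $d$ run over a set of generators of the nonzero ideals of $\Z[i]$, one for each ideal. Let $P_m(R;d)$ count the classes in $P_m(R)$ whose centre, written in lowest terms in $\Q(i)$, has denominator $d$. Put $M=2^{m-1}-1$.

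\begin{prop}\label{prop:fixed}
There are constants $B\ge1$ and $0<b<1$, depending only on $m$, and polynomials $p_{m,d}$ of degree at most $M$, such that
\[
P_m(R;d)=R^2p_{m,d}(\log R)+O(|d|^BR^{2-b})\qquad(R\ge1).
\]
The coefficient of degree $M$ in $p_{m,d}$ is nonnegative, and it is positive for $d=1$.
\end{prop}

\begin{proof}
Let $\rho$ run over representatives of the $\varphi$ invertible residue classes modulo $d$. Let $r(n,\rho)$ be the number of $w\in\Z[i]$ with $|w|^2=n$ and $w\equiv\rho\pmod d$. Each class counted has exactly one member with centre of the form $-\rho/d$. Putting $w=dz+\rho$, we get
\[
P_m(R;d)=\sum_{n\le x}\sum_\rho\binom{r(n,\rho)}m,\qquad x=R^2|d|^2 .
\]
It therefore suffices to evaluate $\sum_{n\le x}\sum_\rho r(n,\rho)^k$ for $1\le k\le m$.

A character $\chi$ modulo $d$ with $\chi(i)=1$ is a character of ideals. Let $r_\chi(n)$ be its sum over the ideals of norm $n$. By orthogonality,
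\[
\sum_\rho r(n,\rho)^k=\frac{4^k}{\varphi^{k-1}}\sum_{\chi_1\cdots\chi_k=1}r_{\chi_1}(n)\cdots r_{\chi_k}(n),
\]
where the sum is over such characters and has at most $\varphi^{k-1}$ terms.

Fix one term $f(n)=r_{\chi_1}(n)\cdots r_{\chi_k}(n)$. This is a multiplicative function bounded by $\tau(n)^k$. For each $S\subset\{1,\dots,k\}$ containing $1$, define a character modulo $d\bar d$ by
\[
\psi_S(z)=\prod_{j\in S}\chi_j(z)\prod_{j\notin S}\chi_j(\bar z).
\]
For a prime $p\nmid2|d|^2$ we have $f(p)=\sum_Sr_{\psi_S}(p)$. Indeed, both sides vanish if $p$ is inert, and if $p=\pi\bar\pi$ we expand $\prod_j(\chi_j(\pi)+\chi_j(\bar\pi))$. Hence
\[
\sum_{n\ge1}\frac{f(n)}{n^s}=G(s)\prod_SL(s,\psi_S),
\]
where $G(s)$ is an Euler product that converges absolutely for $\operatorname{Re}s>1/2$ and is $O(|d|^\epsilon)$ for $\operatorname{Re}s\ge3/4$.

In this last half-plane, the only possible singularity of the right side is a pole of order at most $2^{k-1}$ at $s=1$. By the convexity bound for Hecke $L$-functions \cite[Ch.~5]{IK}, there is a $K\ge1$, depending only on $m$, such that the right side is
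\[
O\big((|d|(1+|t|))^{K(1-\sigma)+\epsilon}\big)\qquad(s=\sigma+it,\ \ 3/4\le\sigma\le1,\ \ |s-1|\ge1/10).
\]
Apply Perron's formula, truncated at height $x^{1/(2K)}$, and move the contour to $\sigma=3/4$. We find that $\sum_{n\le x}f(n)$ is $x$ times a polynomial in $\log x$ of degree less than $2^{k-1}$, with an error $O(|d|^Kx^{1-1/(10K)})$. This proves the formula.

The coefficient of degree $M$ is nonnegative because $P_m(R;d)\ge0$. When $d=1$, all the characters are trivial and $G(1)>0$. So the term $k=m$ has a pole of order exactly $M+1$, while the terms $k<m$ have poles of lower order.
\end{proof}

\subsection{The main theorem for nine or more points}

\begin{theorem}\label{thm:nine}
Let $m\ge9$. The series $p_m=\sum_dp_{m,d}$, summed over dyadic ranges of $|d|$, converges coefficientwise to a polynomial of degree $2^{m-1}-1$ with positive leading coefficient. There is a $\delta=\delta(m)>0$ such that
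\[
P_m(R)=R^2p_m(\log R)+O(R^{2-\delta})\qquad(R\ge2).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:shape}, the denominator $d$ of the centre divides $\kappa$, so the depth of the shape is $\gg|d|$. Proposition~\ref{prop:all} gives
\begin{equation}\label{eq:tail}
\sum_{|d|\ge Y}P_m(R;d)\ll R^{2+\epsilon}Y^{-1/63}\qquad(Y\ge1).
\end{equation}

We first use \eqref{eq:tail} to bound the polynomials. Let $Y\ge2$ be a power of $2$, and let $f_Y$ be the sum of the $p_{m,d}$ with $Y\le|d|<2Y$. Put $L=(B+3)/b$. For $Y^L\le R\le Y^{2L}$, Proposition~\ref{prop:fixed} and \eqref{eq:tail}, with $\epsilon$ small in terms of $L$, show that
\[
f_Y(\log R)\ll R^\epsilon Y^{-1/63}+Y^{B+2}R^{-b}\ll Y^{-1/64}.
\]
So $f_Y$, which has degree at most $M$, is $O(Y^{-1/64})$ on the interval $[L\log Y,2L\log Y]$. After rescaling this interval to $[1,2]$, Lagrange interpolation shows that all the coefficients of $f_Y$ are $O(Y^{-1/64})$. Thus the series for $p_m$ converges. Its coefficient of degree $M$ is positive by Proposition~\ref{prop:fixed}.

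Now let $R$ be large, and let $Y$ be the largest power of $2$ not exceeding $R^{1/L}$. We use Proposition~\ref{prop:fixed} for $|d|<Y$ and \eqref{eq:tail} for $|d|\ge Y$. This gives
\[
P_m(R)-R^2p_m(\log R)\ll Y^{B+2}R^{2-b}+R^{2+\epsilon}Y^{-1/63}+R^2Y^{-1/64}(\log R)^M .
\]
The first term is at most $R^2/Y$, so the theorem holds with $\delta=1/(65L)$.
\end{proof}

We remark that the hypothesis $m\ge9$ enters only through \eqref{eq:tail}. With eight or fewer vertices a cut can leave at most four on each side, and the proof of Proposition~\ref{prop:all} then saves no power of the depth.

\end{document}
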